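# All the differentials in the Lyndon-Hochschild-Serre spectral sequence of a central extension

Claude

*Autonomous unpublished manuscript*

## Abstract.

We give a closed formula for every differential in the mod-$p$ Lyndon-Hochschild-Serre spectral sequence of a central extension with kernel a cyclic $p$-group, extending Leary's formula for $d_4$. It comes from an explicit model for the cochains of the extension, valid for any finite abelian kernel, any quotient $G$ and any $G$-module of coefficients. For cyclic kernel we determine exactly which pairs of rows can be joined by a non-zero differential for some module of coefficients. We also show that for each $r\ge2$ and each non-trivial cyclic $p$-group as kernel, there is an extension of finite $p$-groups with $d_r\neq0$ for trivial coefficients.

## Introduction.

Let $E$ be a central extension of a discrete group $G$, and suppose first that the kernel $C$ is cyclic of order $p^m>1$. Write $H^*(\cdot)$ for mod-$p$ cohomology. Then $H^*(C)$ has a basis consisting of the classes $t^n$ and $ut^n$, where $|u|=1$ and $|t|=2$. By work of Cartan and Serre [5], [18], the differentials $d_2(u)=\xi$ and $d_3(t)=\xi'$ are given by the reduction and the Bockstein of the extension class. The transgression theorems of Serre and Kudo [14] give higher differentials on certain special classes. Leary [15] found $d_4$ on every class, in terms of a Massey triple product. I know of no earlier formula of this kind beyond $d_4$.

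In Theorem 4 we give $d_r$ for all $r$. Choose cocycles $\xi$ and $z$ representing $d_2(u)$ and $d_3(t)$, put $z_1=z$, and define
$$z_{k+1}(g_1,\dots,g_{2k+3})=-\sum_{i=1}^{2k+1}z_k(g_1,\dots,g_ig_{i+1}g_{i+2},\dots,g_{2k+3})\,z(g_i,g_{i+1},g_{i+2}).$$
The whole spectral sequence is that of the complex $\Lambda[u]\otimes C^*(G)\otimes{\bf F}_p[t]$ with differential
$$D(xt^n)=(dx)t^n+(-1)^{|x|}\sum_{k\ge1}\binom nk xz_kt^{n-k},\qquad D(uxt^n)=\xi xt^n-uD(xt^n).\tag{1}$$
We deduce this from a model for arbitrary finite abelian kernels and arbitrary $G$-modules of coefficients (Theorem 3). In Theorem 8 we show that the only differentials which vanish for all extensions and coefficients are those ruled out by Serre's transgression theorem. For $p=2$ this remains true with trivial coefficients. For odd $p$ and trivial coefficients every $d_r$ occurs, but there is some additional vanishing, which we do not determine completely.

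The existence of some twisted differential on $C^*(G)\otimes H^*(C)$ goes back to Hirsch and Brown (see [4]); our contribution is the formula. Berikashvili [3] and Kadeishvili and Saneblidze [12] give explicit models that involve the whole chain or cochain complex of the fibre. The algebra used to prove Lemma 2 is related to the multiplicative twisted tensor products of [12]. For torus bundles, Gugenheim and May [9] gave a small model using iterated cup-1 products (see also [7]). Up to scalars the $z_k$ are the cochains of Kraines [13], which Lin and Miller Eismeier [16] use to twist differentials. Our Lemma 2 carries to all orders the computation begun in [15, Lemma 2].

## The spectral sequence.

We work over any connected simplicial set $X$, and all cochains are normalised. Let $C$ be a finite abelian group and $f\in C^2(X;C)$ a cocycle. Let $\tilde X$ be the simplicial set whose $n$-simplices are the pairs $(\sigma,\gamma)$ with $\sigma\in X_n$, $\gamma\in C^1(\Delta^n;C)$ and $d\gamma=\sigma^*f$. Then $\tilde X\to X$ is the principal $BC$-fibration classified by $f$. Filtering by the inverse images of the skeleta gives its Serre spectral sequence. When $X=BG$ we have $\tilde X=BE$, and this is the spectral sequence of [11].

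Let $R={\bf Z}$; if $C$ is a $p$-group we also allow $R={\bf F}_p$. Put $A=C^*(X;R)$, regarded as a subalgebra of $\tilde A=C^*(\tilde X;R)$. Write $C=\prod_i{\bf Z}/q_i$ with each $q_i>1$. There is a tautological cochain $\gamma\in C^1(\tilde X;C)$ with $d\gamma=f$. Lift the $i$th coordinates of $\gamma$ and $f$ to integral cochains $U_i$ and $\omega_i$ with values in $\{0,\dots,q_i-1\}$. There are then unique integral cochains $T_i$ on $\tilde X$ and $z_i$ on $X$ with
$$dU_i=\omega_i-q_iT_i,\qquad dT_i=z_i,\qquad d\omega_i=q_iz_i.\tag{2}$$
We regard all of these as having values in $R$. On the fibre, $T_i$ represents a generator of $H^2({\bf Z}/q_i;R)$. We shall use only (2) and the restrictions of $U_i$ and $T_i$ to the fibre.

For cochains $y$ and $x$ of degrees $k\ge1$ and $n$, put $\lambda_yx=yx$ and $\rho_yx=(-1)^{kn}xy$, and define
$$(\delta_yx)[0,\dots,n+k-1]=\sum_{i=0}^{n-1}(-1)^{k+i(k-1)}\,x[0,\dots,i,i+k,\dots,n+k-1]\;y[i,\dots,i+k].$$
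Square brackets between operators denote graded commutators. Up to sign $\delta_yx$ is $x\smile_1y$, and the next lemma restates formulae of Hirsch [10] and Steenrod [19] with our signs.

**Lemma 1.** *The map $\delta_y$ is a derivation of degree $k-1$, and $[d,\delta_y]=\lambda_y-\rho_y-\delta_{dy}$.*

**Proof.** For the first claim, split the sum for $\delta_y(xx')$ into the terms with $i<|x|$ and the rest. Both sides of the equation are therefore derivations. By naturality it suffices to work on a standard simplex, whose cochain algebra is generated in degrees zero and one.

If $|x|=0$, both sides give $(x[k]-x[0])\,y[0,\dots,k]$. If $|x|=1$, put $y'=y[0,\dots,k]$ and $y''=y[1,\dots,k+1]$. The value of $d\delta_yx+\delta_{dy}x$ on $[0,\dots,k+1]$ is
$$(-1)^k(x[1,k+1]-x[0,k+1])y''-(x[0,k]-x[0,k+1])y'.$$
Adding the value of $(-1)^k\delta_ydx$ leaves $y'x[k,k+1]-(-1)^kx[0,1]y''$, as required. $\quad QED$

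Let $\mathcal H=\Lambda[u_1,u_2,\dots]\otimes R[t_1,t_2,\dots]$, with $|u_i|=1$ and $|t_i|=2$. Give it the derivation $\partial$ with $\partial u_i=-q_it_i$ and $\partial t_i=0$, and the coproduct $\Delta h=\sum h'\otimes h''$ for which the generators are primitive. Order the generators by $u_1<t_1<u_2<t_2<\cdots$. Then $\mathcal H$ has a basis of *ordered words*, that is, non-decreasing words in which no $u_i$ is repeated.

For a generator $s$, let $(Y_s,y_s)$ be $(U_i,\omega_i)$ if $s=u_i$ and $(T_i,z_i)$ if $s=t_i$. Put
$$\delta_s=\delta_{y_s},\qquad \theta_s=\rho_{Y_s}+\delta_s,$$
and extend these notations linearly in $s$. Equations (2) give $dY_s=y_s+Y_{\partial s}$ and $dy_s=-y_{\partial s}$. Define linear maps $Y:\mathcal H\to\tilde A$ and $\tau:\mathcal H\to A$ on ordered words by
$$Y(1)=1,\qquad Y(sh)=\theta_sY(h),$$
$$\tau(1)=0,\qquad\tau(s)=y_s,\qquad\tau(sh)=(-1)^{|s|}\delta_s\tau(h)\quad\text{for }h\ne1.$$
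For a differential graded (dg) right $A$-module $V$, define $D$ on $V\otimes\mathcal H$ by
$$D(x\otimes h)=dx\otimes h+(-1)^{|x|}\Big(x\otimes\partial h+\sum x\tau(h')\otimes h''\Big).\tag{3}$$

**Lemma 2.** *We have $D^2=0$, and $dY(h)=Y(\partial h)+\sum\tau(h')Y(h'')$ for all $h\in\mathcal H$.*

**Proof.** Let $B$ be obtained from $A$ by adjoining the generators $s$ as non-commuting variables, subject only to
$$sx=(-1)^{|s||x|}xs+\delta_sx\qquad(x\in A).$$
Since the $\delta_s$ are derivations, $B$ is the smash product of $A$ with a tensor algebra. It is therefore a free left $A$-module on the set of all words. Put $ds=y_s+\partial s$. This respects the relations, because $[d,\delta_s]=\lambda_{y_s}-\rho_{y_s}+\delta_{\partial s}$ by Lemma 1. Also $d^2s=0$, so $B$ is a dg algebra.

On $\tilde A$ we have $[d,\rho_{Y_s}]=\rho_{dY_s}$ and $[\rho_{Y_s},\lambda_x]=0$. Hence Lemma 1 gives
$$[\theta_s,\lambda_x]=\lambda_{\delta_sx},\qquad[d,\theta_s]=\lambda_{y_s}+\theta_{\partial s}.$$
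Thus $\tilde A$ is a dg left $B$-module on which $s$ acts as $\theta_s$, and $Y(h)=h\cdot1$.

We claim that $dh=\partial h+\sum\tau(h')h''$ in $B$ for each ordered word $h$. Suppose that this holds for $h$ and that $sh$ is ordered. Then
$$d(sh)=y_sh+(\partial s)h+(-1)^{|s|}s\,\partial h+(-1)^{|s|}\sum s\,\tau(h')h''.$$
For $h'\ne1$ the defining relation gives
$$(-1)^{|s|}s\,\tau(h')h''=\tau(sh')h''+(-1)^{|s||h'|}\tau(h')\,sh''.$$
Every word here is ordered; for $(\partial s)h$ this is because $t_i$ immediately follows $u_i$. Since $\Delta(sh)=(s\otimes1+1\otimes s)\Delta h$, the claim follows by induction.

The ordered words therefore span a dg $A$-submodule of $B$. Tensoring it with $V$ over $A$ gives (3), so $D^2=0$. Letting the claimed identity act on $1\in\tilde A$ gives the formula for $dY(h)$. $\quad QED$

## Differentials.

**Theorem 3.** *Let $C$ be any finite abelian group and $L$ any $R\pi_1(X)$-module. Give $C^*(X;L)\otimes\mathcal H$ the differential (3), and filter it by the degree of the first factor. Then*
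$$\Phi:C^*(X;L)\otimes\mathcal H\to C^*(\tilde X;L),\qquad\Phi(x\otimes h)=xY(h),$$
*is a filtered chain map, and induces an isomorphism of spectral sequences from $E_1$ onwards. In particular, for $X=BG$ this complex computes $H^*(E;L)$ and every differential in the Lyndon-Hochschild-Serre spectral sequence.*

**Proof.** The map $\Phi$ is filtered, and is a chain map by Lemma 2. On $E_1$ it is the map
$$C^*(X;H(L\otimes\mathcal H))\to C^*(X;H^*(C;L))$$
induced by restricting the $Y(h)$ to the fibre. There the $y_s$ vanish, so $Y(h)$ is, up to sign, the product of the relevant $Y_s$ in reverse order.

For $R={\bf Z}$ and $C={\bf Z}/q$, the resulting chain map $(\mathcal H,\partial)\to C^*(C;{\bf Z})$ induces the isomorphism ${\bf Z}[t]/(qt)\cong H^*(C;{\bf Z})$. By the Künneth theorem it is a quasi-isomorphism for every $C$. Both complexes are free and of finite type, so it is a homotopy equivalence. It remains one after tensoring with $L$, which covers $R={\bf F}_p$ too. $\quad QED$

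From now on $C$ is cyclic of order $p^m$ and $R={\bf F}_p$, so that $\partial=0$. An element $\chi\in H^*(X;L)$ determines an element in each row of $E_2$, namely $\chi t^n$ in row $2n$ and $u\chi t^n$ in row $2n+1$.

**Theorem 4.** *Let $L$ be an ${\bf F}_p\pi_1(X)$-module. Let $\xi$ and $z$ be any cocycles representing $d_2(u)$ and $d_3(t)$, and put $z_k=\delta_z^{k-1}z$. Then the spectral sequence is isomorphic from $E_2$ onwards to that of the complex (1), formed with $C^*(X;L)$.*

*Explicitly, let $\chi\in H^{N-b}(X;L)$ and $2\le r\le b+1$. Given cochains $x_j\in C^{N-j}(X;L)$ which are zero for $j>b$, put*
$$S_{2n}=\xi x_{2n+1}+(-1)^N\sum_{k\ge1}\binom{n+k}kx_{2n+2k}\,z_k,$$
$$S_{2n+1}=(-1)^N\sum_{k\ge1}\binom{n+k}kx_{2n+2k+1}\,z_k.$$

*a) The element of row $b$ determined by $\chi$ survives to $E_r$ if and only if there are $x_b,\dots,x_{b-r+2}$ such that $x_b$ represents $\chi$ and $dx_j=(-1)^{j+1}S_j$ for $b-r+2\le j\le b$.*

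*b) For any such cochains, $S_{b-r+1}$ is a cocycle, and the element it determines in row $b-r+1$ represents the value of $d_r$.*

**Proof.** We may add cochains in $A$ to $U$ and $T$. We may also add $U\eta$ to $T$, for any 1-cocycle $\eta\in A$. These changes do not affect the restrictions to the fibre, and they allow us to arrange that $dU=\xi$ and $dT=z$.

Now $\tau(t^k)=z_k$, so Lemma 2 gives
$$dY(t^n)=\sum_{k\ge1}\binom nkz_kY(t^{n-k}).$$
It also shows that the first formula in (1) makes $C^*(X;L)\otimes{\bf F}_p[t]$ a complex. Left multiplication by $\xi$ is a chain endomorphism of this complex, and (1) is its mapping cone.

The assignment $xt^n\mapsto xY(t^n)$, $uxt^n\mapsto UxY(t^n)$ is a filtered chain map from the cone to $C^*(\tilde X;L)$. On $E_2$ it sends $\chi t^n$ and $u\chi t^n$ to the products of the same names, so it is an isomorphism there.

Finally, the component of $D\big(\sum_n x_{2n}t^n+ux_{2n+1}t^n\big)$ in row $j$ is $(-1)^jdx_j+S_j$. Statements a) and b) now follow from the definition of the spectral sequence of a filtered complex. $\quad QED$

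We write out $d_4$ and $d_5$. Let $\chi$ be a cocycle and put $\epsilon=(-1)^{|\chi|}$.

First suppose that $\xi\chi=d\psi$ and $\chi z=d\psi'$. Taking $x_{2n}=-\psi$ and $x_{2n-1}=-\epsilon n\psi'$ gives
$$d_4(u\chi t^n)=\epsilon n(\psi z-\xi\psi')t^{n-1}.$$
If $\psi z-\xi\psi'$ is a coboundary, then
$$d_5(u\chi t^n)=\binom n2u(2\psi'z-\epsilon\chi z_2)t^{n-2}.$$

Next suppose that $\chi z=\xi\chi'+d\psi$ for a cocycle $\chi'$. Taking $x_{2n-1}=-\epsilon n\chi'$ and $x_{2n-2}=-\epsilon n\psi$ gives
$$d_4(\chi t^n)=-n(n-1)u\chi'zt^{n-2}.$$
If also $\chi'z=d\psi''$, then
$$d_5(\chi t^n)=\binom n2(\epsilon\chi z_2-2\psi z-2\xi\psi'')t^{n-2}.$$
Up to sign conventions, the two formulae for $d_4$ are Theorem 3 of [15]. Since $X$ is arbitrary, we also obtain Leary's Corollary 4 for principal fibrations without using the Kan-Thurston theorem.

**Remark.** If $\xi=0$ and $k\le n<p$, the cochains $z_i/i!$ are, up to sign, a defining system of Kraines' type. In this case $d_{2k+1}(\chi t^n)$ is $\pm n(n-1)\cdots(n-k+1)t^{n-k}$ times an element of the Massey product $\langle\chi,\xi',\dots,\xi'\rangle$, with $k$ copies of $\xi'$. Atiyah and Segal [1] found the analogous formula for rational twisted $K$-theory.

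**Corollary 5.** *Let $E$ and $E'$ be central extensions of $G$ whose kernels are non-trivial cyclic $p$-groups, possibly of different orders. Suppose that they have the same $d_2(u)$ and the same $d_3(t)$. Then for every ${\bf F}_pG$-module $L$ their spectral sequences are additively isomorphic from $E_2$ onwards, and $H^n(E;L)\cong H^n(E';L)$ for all $n$.*

**Proof.** The same complex (1) serves for both. $\quad QED$

## Universal examples.

We now ask which differentials can be non-zero. Expand non-negative integers using the *place values* $1,2,2p,2p^2,\dots$. The first digit is $0$ or $1$, and the others lie between $0$ and $p-1$. Call a digit *extreme* if it is zero or maximal.

Put $e_{2n}=t^n$ and $e_{2n+1}=ut^n$, and write $\Delta e_j=\sum_lc(j,l)e_{j-l}\otimes e_l$. By Lucas' theorem, $c(j,l)\ne0$ if and only if each digit of $l$ is at most the corresponding digit of $j$.

Fix integers $0\le a<b$. Let $w$ be the largest place value at which their digits differ, and let $a'$ be the least multiple of $w$ exceeding $a$. Thus $a<a'\le b$. We consider two conditions, the second of which implies the first.

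(A) $\ b-a\ge w$.

(B) There is an integer $k$ with $a\le k\le b-w$ all of whose digits below the place $w$ are extreme.

For a dg right $A$-module $V$ and an interval $J$, let $V_J$ be the subquotient of $V\otimes\mathcal H$ spanned by the rows $V\otimes e_j$ with $j\in J$. Say that $V$ *joins $b$ to $a$* if some cocycle of $V_{[a+1,b]}$ has a leading class that is not the leading class of any cocycle of $V_{[a,b]}$. Here the leading class is the class in $H(V)$ of the coefficient of $e_b$.

By Theorem 3, $C^*(X;L)$ joins $b$ to $a$ if and only if $d_{b-a+1}$ is non-zero on row $b$. The property is invariant under quasi-isomorphisms and shifts. A module has it if a direct summand does. If a filtered colimit has it, then so does some term.

**Lemma 6.** *For each $n_0$ there is a finite $p$-group $\tilde Q$ containing $C$ as a central subgroup, such that restriction $H^i(\tilde Q)\to H^i(C)$ is zero for $0<i\le n_0$.*

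**Proof.** Let $C_p\le C<C'$, with $C'$ cyclic of order $p^{m+1}$. Let $W$ be elementary abelian of order $p^n>n_0$. Put $\tilde Q=(C'\times W)\rtimes{\rm Hom}(W,C_p)$, where $\mu$ acts by $(c,v)\mapsto(c+\mu(v),v)$. In odd degrees restriction from $C'$ to $C$ is already zero. In even degrees restriction from $C$ to $C_p$ is injective, so it suffices to restrict to $C_p$.

Modulo nilpotents, $H^*(C_p\times W)$ is a polynomial ring $S(W^*)[s]$. A class in $H^i(\tilde Q)$ restricts to a polynomial invariant under all $p^n$ substitutions $s\mapsto s+\mu$, $\mu\in W^*$. Its degree in $s$ is less than $p^n$, so it does not involve $s$. For positive even $i$ it therefore restricts to zero on $C_p$. $\quad QED$

Fix such a group with $n_0=b-a$. Put $Q=\tilde Q/C$ and $A=C^*(Q)$, and give each space over $BQ$ the induced fibration. For a bounded below complex $K$ of ${\bf F}_pQ$-modules, let $C^*(Q;K)=(K\otimes C^*(EQ))^Q$. This is a dg right $A$-module, and the construction preserves quasi-isomorphisms.

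**Lemma 7.** *i) If (A) holds, there is a bounded complex $K$ of finite ${\bf F}_pQ$-modules such that $C^*(Q;K)$ joins $b$ to $a$.*

*ii) If (B) holds, there is a finite connected simplicial set $X$ over $BQ$ such that $C^*(X)$ joins $b$ to $a$.*

**Proof.** Put $I=[a+1,b]$ and fix $N>2b$. In each case we construct a module $V$ with a universal cocycle $x=\sum_{j\in I}x_je_j$ of degree $N$ in $V_I$.

In case i), let $V$ be the free right $A$-module on symbols $x_j$ of degree $N-j$, with differential defined by the equation $Dx=0$. It has square zero by Lemma 2. Put $\tilde V=V\otimes_AC^*(\tilde Q)$. Restriction to $C$ maps $H(\tilde V)$ to $\bigoplus_j{\bf F}_p\iota_j\otimes H^*(C)$, where $\iota_j$ is the image of $x_j$.

In case ii), let an $n$-simplex of $X$ be a map $\Delta^n\to BQ$ together with a cocycle of degree $N$ in $C^*(\Delta^n)_I$. Restriction from a simplex to a horn is a surjective quasi-isomorphism on these complexes, so it is onto on cocycles. Hence $X\to BQ$ is a Kan fibration. Its fibre is $F=\prod_{j\in I}K({\bf F}_p,N-j)$, with fundamental classes $\iota_j$. Put $V=C^*(X)$ and $\tilde V=C^*(\tilde X)$, and let $x$ be the tautological cocycle. Restriction to $F\times BC$ followed by projection maps $H(\tilde V)$ to $\tilde H^*(F)\otimes H^*(C)$. In degrees at most $N$, $\tilde H^*(F)$ is free over the Steenrod algebra on the $\iota_j$.

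In both cases write ${\rm res}$ for the map on $H(\tilde V)$ just described.

By coassociativity, the map $e_j\mapsto c(j,l)e_{j-l}$ commutes with $D$, and it kills the rows below $l$. So for each $l\in I$ the element
$$\hat x_l=\sum_jc(j,l)\,x_jY(e_{j-l})$$
is a cocycle of $\tilde V$, and ${\rm res}\,\hat x_l=\sum_jc(j,l)\,\iota_j\times e_{j-l}$.

In case i) the $\hat x_l$ form a basis of $H(\tilde V)$ over $H^*(\tilde Q)$. In case ii) they restrict on $F$ to the $\iota_l$. The Leray-Hirsch theorem for $\tilde X\to B\tilde Q$ then shows that, in degrees at most $N$, the $H^*(\tilde Q)$-module $H(\tilde V)$ is generated by $1$ and the Steenrod operations on the $\hat x_l$. In degrees at most $N-a$, the coefficients of the generators other than $1$ have degree at most $b-a$. By the choice of $\tilde Q$, those of positive degree are killed by ${\rm res}$.

Suppose now that $x'=\sum_{j=a}^bx'_je_j$ is a cocycle of $V_{[a,b]}$ with the same leading class as $x$. Define cocycles $\hat x'_l$ in the same way, for $a\le l\le b$. By the previous paragraph,
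$$\mathrm{res}\,\hat x'_l=\sum_{i\in I,\ i\ge l}g_{l,i}({\rm res}\,\hat x_i),$$
where $g_{l,i}$ is a Steenrod operation of degree $i-l$. In case i) we have $g_{l,i}=0$ unless $i=l$. Put $g_{a,a}=0$, and write $g_l$ for the scalar $g_{l,l}$.

Comparing components in $H^0(C)$ shows that $x'_l$ restricts to $\sum_jg_{l,j}\iota_j$. In particular $g_b=1$. Substitute this in the left side and compare the terms involving $\iota=\iota_j$. For $j\in I$ and $a\le l\le j$ we obtain
$$\sum_{i=l}^jc(i,l)\,(g_{i,j}\iota)\times e_{i-l}=\sum_{i=l}^jc(j,i)\,g_{l,i}(\iota\times e_{j-i}).\tag{4}$$

Call a pair $l,\ j=l+v$ in $[a,b]$ a *link* if $v$ is a place value at which the digit of $l$ is not maximal. In case ii) we also require all the digits of $l$ below $v$ to be extreme. For a link we have $c(j,l)\ne0$, and we claim that $g_l=g_j$.

In case i) this is immediate from (4). In case ii), note that no $n$ with $0<n<v$ has both $c(l+n,l)\ne0$ and $c(j,j-n)\ne0$. Indeed $l$ and $j$ have the same digits below $v$. At a place where $n$ has a non-zero digit, that common digit would be neither maximal nor zero.

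Suppose that $c(j,j-n)g_{l,j-n}\ne0$ for some $0<n<v$, and take the least such $n$. By the Cartan formula, the coefficient of $e_n$ on the right of (4) is $c(j,j-n)g_{l,j-n}\iota$, which is non-zero. On the left it is zero, since $c(l+n,l)=0$. So there is no such $n$. The coefficients of $e_v$ in (4) now give $g_j=g_l$, proving the claim.

Repeatedly subtracting the place value of the lowest non-zero digit connects each element of $[a',b]$ to $a'$ by links. Repeatedly adding the place value of the lowest non-maximal digit connects each element of $[a,a'-1]$ to $a'-1$ by links. The two intervals are connected by the link $l,\ l+w$, where $l=a$ in case i) and $l=\min(k,a'-1)$ in case ii). Hence $0=g_a=g_b=1$, a contradiction. Thus $V$ joins $b$ to $a$.

To finish case ii), replace $X$ by its $(N+1)$-skeleton, which is finite. This does not change any of the cochains involved.

To finish case i), let $K'=V\otimes_AC^*(EQ)$. This is a bounded below complex of finite free ${\bf F}_pQ$-modules, with fixed points $V$ and with no cohomology above degree $N$. Multiplication gives a quasi-isomorphism $C^*(Q;K')\to V$ of $A$-modules. We take $K$ to be the canonical truncation of $K'$ at degree $N$. $\quad QED$

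## Examples.

We now realise the universal examples by finite $p$-groups. The notation $a$, $b$, $w$ is as above.

**Theorem 8.** *Let $C$ be any non-trivial cyclic $p$-group, and let $r=b-a+1$.*

*a) If $b-a<w$, then $d_r$ vanishes on row $b$ for every central extension of a group $G$ with kernel $C$, and every ${\bf F}_pG$-module of coefficients.*

*b) If $b-a\ge w$, then $d_r$ is non-zero on row $b$ for some central extension of a finite $p$-group $G$ with kernel $C$, and some finite ${\bf F}_pG$-module.*

*c) If (B) holds, the module in b) may be taken to be ${\bf F}_p$. This applies whenever $p=2$ and $b-a\ge w$, and for every $p$ when $a=0$. In particular, every $d_r$ with $r\ge2$ is non-zero for some extension of finite $p$-groups with kernel $C$ and trivial coefficients.*

**Remark.** Statement a) also follows from Serre's transgression theorem and the product structure. The splitting used for c) is a chain level form of the splitting of a polyhedral product [2].

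**Proof.** For a), suppose that $a\le l<a'\le j\le b$. The digit of $j$ at $w$ exceeds that of $l$, so $c(j,l)\ne0$ would force $j-l\ge w$. Hence $V_{[a,b]}$ is the direct sum of the complexes $V_{[a,a'-1]}$ and $V_{[a',b]}$, and $V$ cannot join $b$ to $a$.

For b), take $K$ from Lemma 7 and shift it to have the form $K^0\to\dots\to K^n$. Let $P=(C_p)^n$ have generators $\gamma_1,\dots,\gamma_n$. Make $L=\bigoplus K^i$ a module for $G=P\times Q$ by letting $\gamma_i-1$ act as the differential on $K^{i-1}$ and as zero on the other summands.

Grade ${\bf F}_pP$ by ${\bf Z}^n$, giving $\gamma_i-1$ the $i$th unit vector as its degree. Give $K^i$ the sum of the first $i$ unit vectors as its degree. The tensor product of the periodic resolutions for the factors of $P$ is then a graded resolution. The degrees of its generators have coordinates in the sequence $0,1,p,p+1,\dots$.

The complex of ${\bf F}_pP$-homomorphisms from this resolution to $L$ is graded, and its part of degree zero is isomorphic to $K$. So, up to quasi-isomorphism, $K$ is a direct summand of $C^*(P;L)$ as a complex of $Q$-modules. The cross product gives an $A$-linear quasi-isomorphism $C^*(Q;C^*(P;L))\to C^*(G;L)$. Hence $C^*(G;L)$ joins $b$ to $a$.

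For c), take $X$ from Lemma 7, and let $X'$ be its induced $Q$-cover. For any $Q$-space $Z$, the cross product gives an $A$-linear quasi-isomorphism
$$C^*(Q;C^*(Z))\to C^*(Z\times_QEQ).$$
The equivariant map $X'\to EQ$ gives a weak equivalence $X\to X'\times_QEQ$ over $BQ$. So $C^*(Q;C^*(X'))$ joins $b$ to $a$.

Triangulate $X$, lift the triangulation to $X'$, and subdivide barycentrically. Add one isolated vertex fixed by $Q$, and call the resulting flag complex $\Sigma$. Its augmented chain complex is equivariantly quasi-isomorphic to $C_*(X')$.

Form the torus with one coordinate for each vertex of $\Sigma$. Let $Z$ consist of the points whose coordinates different from $\pm1$ are indexed by a simplex of $\Sigma$, possibly empty. The group $Q$ acts on $Z$ by permuting coordinates. Squaring makes $Z$ a connected finite cover of the Salvetti complex of the right-angled Artin group on $\Sigma$, which is aspherical [6]. Hence $Z\times_QEQ$ is a classifying space for a group $\Gamma$ that is commensurable with this Artin group and maps onto $Q$.

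Give the circle two vertices $\pm1$ and two edges $e,e'$ from $1$ to $-1$. Its chain complex is the direct sum of three complexes: the span of the vertex $1$, the span of $e-e'$, and the span $J$ of $e$ and its boundary. The cellular chains of $Z$ are spanned by those tensors of these four basis elements whose one-dimensional factors are indexed by a simplex of $\Sigma$, possibly empty.

The tensors with every factor in $J$ span a $Q$-invariant direct summand. It is isomorphic to the augmented chain complex of $\Sigma$, shifted by one. It follows that $C^*(\Gamma)$ joins $b$ to $a$.

A group is called good if the map to its profinite completion induces an isomorphism on cohomology with all finite coefficient modules. Finitely generated right-angled Artin groups are good [17], and goodness is a commensurability invariant [8]. Therefore
$$\varinjlim C^*(\Gamma/\Gamma')\to C^*(\Gamma)$$
is a quasi-isomorphism, where $\Gamma'$ runs over the finite index normal subgroups of $\Gamma$ that map trivially to $Q$. So $C^*(\bar\Gamma)$ joins $b$ to $a$ for some finite quotient $\bar\Gamma$.

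Let $G$ be a Sylow $p$-subgroup of $\bar\Gamma$. By Shapiro's lemma, $C^*(G)$ is quasi-isomorphic as an $A$-module to $C^*(\bar\Gamma;{\bf F}_p[\bar\Gamma/G])$, which has $C^*(\bar\Gamma)$ as a summand. Thus $C^*(G)$ joins $b$ to $a$.

Finally, for $p=2$ every digit is extreme, and for $a=0$ we may take $k=0$ in (B). $\quad QED$

**Remark.** For odd $p$, condition (B) cannot simply be weakened to (A) in statement c). Take $a=2$ and $b=2p+2$, so that $b-a=w=2p$, and use trivial coefficients. If $\chi t^{p+1}$ survives to $E_4$, then $\chi\xi'$ lies in the ideal $(\xi)$. So $\chi t$ is a permanent cycle, and
$$d_{2p+1}(\chi t^{p+1})=\pm\chi P^1(\xi')\,t.$$
The operation $P^1$ is a derivation preserving $(\xi)$. Applying it to $\chi\xi'$ shows that $\chi P^1(\xi')$ lies in $(\xi,\xi')$. In row 2 this ideal is killed by $d_2$ and $d_3$, because $d_3(t^2)=2t\xi'$. Hence $d_{2p+1}$ always vanishes on row $2p+2$ with trivial coefficients, although by b) it need not vanish with other coefficients. I have not determined, for odd $p$, exactly which of the pairs satisfying (A) but not (B) behave in this way.
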